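\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\title{Complexity of Minimizing the Number of Late Jobs\\ on a Fixed Number of Unrelated Machines with Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the following scheduling problem for every fixed number $m$ of machines. Each job has a due date and a processing time for each machine. Jobs may be interrupted and moved between machines, and the number of late jobs must be minimized. The problem is known to be polynomial for a fixed number of machines that differ only in speed, and strongly NP-hard for unrelated machines when $m$ is part of the input.

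We show that it is solvable in polynomial time on two unrelated machines, and strongly NP-hard on $m$ unrelated machines for each fixed $m\ge 3$. For the weighted number of late jobs, which is NP-hard already on one machine, we give a pseudo-polynomial algorithm for two machines.
\end{abstract}

\section{Introduction}

This paper is about choosing as many jobs as possible that can be finished by their due dates on $m$ parallel machines. The machines are \emph{unrelated}: the time that a job needs on one machine says nothing about the time that it needs on another. Preemption is allowed, but a job cannot be on two machines at the same moment. In the three-field notation, the problem is $Rm\,|\,\mathit{pmtn}\,|\sum U_j$, and its weighted version is $Rm\,|\,\mathit{pmtn}\,|\sum w_jU_j$. Linear programming tells whether a given set of jobs can be on time, so all the difficulty lies in choosing the set. We show that this choice is easy for two machines and hard for three.

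\subsection{Related literature}

On a single machine, preemption is of no use. Moore~\cite{Moore} solved the unweighted problem in polynomial time. The weighted problem is NP-hard~\cite{Karp} and has a pseudo-polynomial algorithm~\cite{LawlerMoore}.

Lawler~\cite{Lawler79} extended both positive results to any fixed number of \emph{uniform} machines, which differ only in speed. Lawler and Martel~\cite{LawlerMartel} gave faster algorithms for two such machines. On identical machines, the unweighted problem is NP-hard when $m$ is part of the input~\cite{Lawler83}, and also when $m=2$ and jobs have release dates~\cite{DuLeungWong}.

For unrelated machines, Lawler and Labetoulle~\cite{LawlerLabetoulle} gave the linear program mentioned above. Closest to our work is the theorem of Sitters~\cite{Sitters} that $R\,|\,\mathit{pmtn}\,|\sum U_j$ is strongly NP-hard. His reduction uses an unbounded number of machines. To the best of our knowledge, the unweighted problem has remained open for every fixed $m\ge2$, with neither a polynomial algorithm nor an NP-hardness proof. See the tables of Brucker and Knust~\cite{BruckerKnust} for the surrounding classification.

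\subsection{Two machines versus three}

Suppose that the jobs due by time $d$ fill one machine up to time $d$. With two machines, all that matters for the later jobs is then one number, the idle time left on the other machine. A dynamic program can keep the best value of this number. With three machines, two numbers are passed on. One can be traded against the other, and we use this to encode a subset sum problem.

\subsection{Our results}

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
machines & number of late jobs & weighted number of late jobs\\ \hline
$m=1$ & polynomial \cite{Moore} & NP-hard \cite{Karp}, pseudo-polynomial \cite{LawlerMoore}\\ \hline
$m=2$ & \textbf{polynomial} & NP-hard \cite{Karp}, \textbf{pseudo-polynomial}\\ \hline
fixed $m\ge3$ & \textbf{strongly NP-hard} & \textbf{strongly NP-hard}\\ \hline
$m$ in the input & strongly NP-hard \cite{Sitters} & strongly NP-hard \cite{Sitters}\\ \hline
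\end{tabular}
\caption{Preemptive scheduling on unrelated machines. Bold entries are proved here.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} shows the resulting classification. We prove the following.
\begin{itemize}
\item For each fixed $m\ge3$, the problem $Rm\,|\,\mathit{pmtn}\,|\sum U_j$ is strongly NP-hard (Theorem~\ref{thm:hard}). All processing times in the reduction are finite. So, unless $\mathrm{P}=\mathrm{NP}$, Lawler's results for uniform machines do not extend to three unrelated machines.
\item The problem $R2\,|\,\mathit{pmtn}\,|\sum U_j$ is solvable in polynomial time (Theorem~\ref{thm:poly}). The degree of our polynomial is very large.
\item The problem $R2\,|\,\mathit{pmtn}\,|\sum w_jU_j$ is solvable in pseudo-polynomial time (Theorem~\ref{thm:pseudo}).
\end{itemize}

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:three} contains the hardness proof, and Section~\ref{sec:two} the algorithms for two machines. These two sections can be read independently. Section~\ref{sec:concl} lists some remaining questions.

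\section{Preliminaries}
\label{sec:prelim}

An instance has $m$ machines and $n$ jobs. Job $j$ has a due date $d_j$, a weight $w_j$, and a processing time $p_{ij}$ on each machine $i$. These are positive integers. In the unweighted problem all weights are $1$.

All jobs are available at time $0$. Running job $j$ on machine $i$ for $t$ time units completes a fraction $t/p_{ij}$ of it, where $t$ need not be an integer. At each moment, a machine runs at most one job and a job runs on at most one machine. A job is \emph{on time} if it is complete at its due date, and \emph{late} otherwise.

Late jobs can be postponed until all others are done, so we leave them out of our schedules. A set of jobs is \emph{feasible} if some schedule has all its jobs on time. Thus we look for a feasible set of maximum weight. Feasibility can be tested in polynomial time~\cite{LawlerLabetoulle}, and hence the decision versions of our problems are in NP.

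For integers $i\le i'$, we write $(i,i']$ for $\{i+1,\dots,i'\}$. Our reduction starts from the following NP-complete problem~\cite{GareyJohnson}.

\begin{verse}
\textsc{Exact Cover by 3-Sets}\\
\textbf{Given:} A finite set $E$ and a family $\mathcal C$ of three-element subsets of $E$.\\
\textbf{Question:} Does $\mathcal C$ have a subfamily that covers each element of $E$ exactly once?
\end{verse}

\section{Three or more machines}
\label{sec:three}

\begin{theorem}
\label{thm:hard}
For each fixed $m\ge3$, the problem $Rm\,|\,\mathit{pmtn}\,|\sum U_j$ is strongly NP-hard.
\end{theorem}

We first pass to a subset sum problem on rational numbers with small numerators and denominators. Preemption then lets us produce these numbers as fractions of jobs.

\subsection{Subset sums of small fractions}

The use of distinct primes as denominators is due to Wojtczak~\cite{Wojtczak}. We need a version in which both the target and the total are integers.

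\begin{lemma}
\label{lem:fractions}
From an instance of \textsc{Exact Cover by 3-Sets}, one can compute in polynomial time positive rationals $s_1,\dots,s_N$ and positive integers $T_1,T_2$ with $\sum_t s_t=T_1+T_2$, such that:
\begin{enumerate}
\item $T_1$, $T_2$, and the numerators and denominators of the $s_t$ are polynomially bounded;
\item there is a set $A\subseteq\{1,\dots,N\}$ with $\sum_{t\in A}s_t=T_1$ if and only if there is an exact cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1=|E|$. Assign distinct primes $p_e>|\mathcal C|$ of polynomial size to the elements $e\in E$. Let $\deg(e)$ be the number of sets that contain $e$. We take numbers of three kinds:
\[
\sum_{e\in C}\frac1{p_e}\quad(C\in\mathcal C),\qquad
1-\frac1{p_e}\quad(e\in E),\qquad
T_1+1-\frac{\deg(e)-1}{p_e}\quad(e\in E).
\]
Their total is $T_1(T_1+2)$, so we put $T_2=T_1(T_1+1)$.

An exact cover, together with all numbers of the second kind, gives the sum $T_1$. Conversely, take a selection with sum $T_1$. It has no number of the third kind, as these exceed $T_1$. Let $n_e$ be the number of selected sets that contain $e$, and let $\varepsilon_e\in\{0,1\}$ indicate whether $1-1/p_e$ is selected. Then
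\[
T_1=\sum_e\varepsilon_e+\sum_e\frac{n_e-\varepsilon_e}{p_e}.
\]
Multiplying by $\prod_e p_e$ shows that $p_e$ divides $n_e-\varepsilon_e$. As $|n_e-\varepsilon_e|<p_e$, we get $n_e=\varepsilon_e$ for all $e$. Then $\sum_e\varepsilon_e=|E|$, so every $n_e$ equals $1$.
\end{proof}

\subsection{The reduction}

Take the numbers of Lemma~\ref{lem:fractions}. Let $q_t$ be the denominator of $s_t$, and let $K=2\max_t q_t$. For $1\le t\le N$ and $r\in\{2t-1,2t\}$, put
\[
\delta_r=\lceil Krs_t\rceil,\qquad \ell_r=q_t\delta_r,\qquad \rho_r=s_t/\delta_r .
\]
Since $Ks_t\ge2$, we have $Kr\le1/\rho_r\le K(r+\frac12)$. With $\eta=1/(4N)$, it follows that
\begin{equation}
\label{eq:rates}
\rho_r\ge(1+\eta)\rho_{r+1}\quad(1\le r<2N),\qquad \rho_1\le1,\qquad \rho_{2N}\ge\frac1{3NK}.
\end{equation}
Let $H=1+\sum_r\ell_r$. Define times by $D_0=0$ and
\[
D_{2t-1}=D_{2t-2}+tH+\ell_{2t-1}-\delta_{2t-1},\qquad D_{2t}=D_{2t-1}+\ell_{2t}.
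\]
We call $[D_{2t-2},D_{2t}]$ \emph{stage $t$}. Put $D=D_{2N}$ and $L=6NKD^2$, and put $T_i=0$ for $i\ge3$. Note that $s_t<H$ for all $t$, so $D\ge NH>T_1+T_2$.

The machines are numbered $0,1,\dots,m-1$. We make the following jobs. Each processing time that is not listed equals $L$.
\begin{itemize}
\item For each stage $t$, there are two \emph{choice jobs}. Job $u_t$ is due at $D_{2t-1}$ and takes time $tH$ on machine $0$. Job $v_t$ is due at $D_{2t}$ and takes time $tH-\delta_{2t-1}+\delta_{2t}\ge tH$ on machine $0$.
\item For each stage $t$ and each $r\in\{2t-1,2t\}$, there is a \emph{transfer job} $e_r$, due at $D_r$. It takes time $\ell_r$ on machine $0$ and time $q_ts_t$ on its \emph{side machine}. The side machine is machine $1$ if $r$ is odd, and machine $2$ if $r$ is even.
\item For each machine $i\ge1$, there is a \emph{fill job}. It is due at $D$ and takes time $D-T_i$ on machine $i$.
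\end{itemize}
All these numbers are positive integers of polynomial size. The \emph{length} of a choice job or transfer job is its processing time on machine $0$. Each length is at most $D$. We ask for a schedule with at most $N$ late jobs.

The intuition is as follows. In each stage, one choice job is on time. Choosing $u_t$ pushes a fraction $1/q_t$ of $e_{2t-1}$ to machine $1$, and choosing $v_t$ pushes a fraction $1/q_t$ of $e_{2t}$ to machine $2$. In both cases this fraction takes time $s_t$. The fill jobs leave room $T_1$ on machine $1$ and room $T_2$ on machine $2$.

\begin{claim}
\label{cl:forward}
If $\sum_{t\in A}s_t=T_1$ for some set $A$, then there is a schedule with at most $N$ late jobs.
\end{claim}

\begin{proof}
If $t\in A$, then in stage $t$ machine $0$ runs all of $u_t$, then $e_{2t-1}$ for time $\ell_{2t-1}-\delta_{2t-1}$, and then all of $e_{2t}$. The remaining fraction $1/q_t$ of $e_{2t-1}$ takes time $s_t<H$ on machine $1$. We run it there while machine $0$ runs $u_t$.

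If $t\notin A$, then machine $0$ runs all of $e_{2t-1}$, then all of $v_t$, and then $e_{2t}$ for time $\ell_{2t}-\delta_{2t}$. The rest of $e_{2t}$ takes time $s_t$ on machine $2$. We run it there while machine $0$ runs $v_t$.

In both cases machine $0$ finishes exactly at $D_{2t}$, and the three jobs are on time. Each machine $i\ge1$ has now been used for time $T_i$ in total. Its fill job takes the rest of $[0,D]$. Only one choice job per stage is late.
\end{proof}

\begin{claim}
\label{cl:one}
In a schedule with at most $N$ late jobs, exactly one choice job of each stage is on time, and all transfer jobs and fill jobs are on time.
\end{claim}

\begin{proof}
An on-time job runs for at most $D$ time units. So at most a fraction $D/L$ of an on-time choice job is done outside machine $0$. For all choice jobs together, this saves at most $2ND^2/L<1$ time units on machine $0$.

Let $t_1\le\dots\le t_k$ be the stages of the on-time choice jobs. We have $k\ge N$. For each $t$,
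\[
H\sum_{i:\,t_i\le t}t_i-1<D_{2t}\le H\cdot\frac{t(t+1)}2+H-1,
\qquad\text{and hence}\qquad
\sum_{i:\,t_i\le t}t_i\le\frac{t(t+1)}2 .
\]
Suppose that $t_i<i$ for some $i$, and take the least such $i$. Then $t_1,\dots,t_i$ are at most $i-1$, and their sum exceeds $1+\dots+(i-1)$. This contradicts the inequality for $t=i-1$.

So $t_i\ge i$ for all $i$. This gives $k=N$, and the inequality for $t=N$ gives $t_i=i$ for all $i$. As $N$ choice jobs are late, no other job is.
\end{proof}

\begin{claim}
\label{cl:backward}
Take a schedule with at most $N$ late jobs, and let $A$ be the set of stages $t$ in which $u_t$ is on time. Then $\sum_{t\in A}s_t=T_1$.
\end{claim}

\begin{proof}
Put $g_{2t-1}=\delta_{2t-1}$ and $g_{2t}=0$ if $t\in A$. Put $g_{2t-1}=0$ and $g_{2t}=\delta_{2t}$ otherwise. Consider the on-time choice and transfer jobs with due date $D_r$. Let $h_r\ge0$ be their total length minus the time that they spend on machine $0$. Let $f$ be the total time that fill jobs spend on machine $0$.

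We use Claim~\ref{cl:one}. If $r$ is even, or if $r=2t-1$ with $t\in A$, then the on-time choice and transfer jobs due by $D_r$ have total length $D_r+g_1+\dots+g_r$. Machine $0$ has only $D_r$ time units for them, so
\begin{equation}
\label{eq:deficit}
h_1+\dots+h_r\ge g_1+\dots+g_r .
\end{equation}
For the other odd $r$ we have $g_r=0$, so \eqref{eq:deficit} follows from the case $r-1$. For $r=2N$, we may add $f$ to the right-hand side.

Now charge a price $\beta_i$ per time unit on each machine $i\ge1$. Here $(\beta_1,\beta_2)$ is $(1+\eta,1)$ or $(1,1+\eta)$, and $\beta_i=1$ for $i\ge3$. The total charge is at most $D\sum_i\beta_i$. We bound it from below.

Let $\pi_r=\beta_1\rho_r$ for odd $r$ and $\pi_r=\beta_2\rho_r$ for even $r$. By \eqref{eq:rates}, we have $2\ge\pi_1\ge\dots\ge\pi_{2N}\ge1/(3NK)$. A fraction $\varphi$ of $e_r$ on its side machine is charged exactly $\pi_r\varphi\ell_r$. Any other fraction $\varphi$ of a choice or transfer job outside machine $0$ is charged at least $\varphi L\ge2\varphi D$. So the choice and transfer jobs are charged at least $\sum_r\pi_rh_r$. Summation by parts, with $\pi_{2N+1}=0$, gives
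\[
\sum_r\pi_rh_r=\sum_r(\pi_r-\pi_{r+1})(h_1+\dots+h_r)\ge\sum_r\pi_rg_r+\pi_{2N}f .
\]

Suppose that a fraction $\varphi$ of the fill job of machine $i$ is done on machine $0$. As $L\ge2D$, the rest of this job is charged at least $(1-\varphi)\beta_i(D-T_i)$. The job contributes $\varphi L$ to $f$, and
\[
\pi_{2N}\,\varphi L\ge2D\varphi\ge\varphi\beta_i(D-T_i).
\]
Hence the total charge is at least $\sum_r\pi_rg_r+\sum_i\beta_i(D-T_i)$. Comparing with the upper bound, we find
\[
\beta_1\sum_{t\in A}s_t+\beta_2\sum_{t\notin A}s_t=\sum_r\pi_rg_r\le\beta_1T_1+\beta_2T_2 .
\]
Since $\sum_ts_t=T_1+T_2$, this says that $(\beta_1-\beta_2)\bigl(\sum_{t\in A}s_t-T_1\bigr)\le0$. It holds for both signs of $\beta_1-\beta_2$, so $\sum_{t\in A}s_t=T_1$.
\end{proof}

Theorem~\ref{thm:hard} follows from Lemma~\ref{lem:fractions} and Claims~\ref{cl:forward} and~\ref{cl:backward}.

\section{Two machines}
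\label{sec:two}

\begin{theorem}
\label{thm:poly}
The problem $R2\,|\,\mathit{pmtn}\,|\sum U_j$ can be solved in polynomial time.
\end{theorem}

\begin{theorem}
\label{thm:pseudo}
The problem $R2\,|\,\mathit{pmtn}\,|\sum w_jU_j$ can be solved in pseudo-polynomial time.
\end{theorem}

We divide an optimal solution into blocks of consecutive jobs (Section~\ref{sec:blocks}). A dynamic program can assemble the blocks if it is given a list of candidates for their on-time sets (Section~\ref{sec:dp}). It then remains to find a short list (Sections~\ref{sec:unit} and~\ref{sec:weights}).

\subsection{Cuts and blocks}
\label{sec:blocks}

Number the jobs so that $d_1\le\dots\le d_n$, and let $d_0=0$. Write $a_j=p_{1j}$ and $b_j=p_{2j}$. If job $j$ spends time $x_j$ on machine $1$ and time $y_j$ on machine $2$, then we put
\[
z_j=x_j+y_j,\qquad X_i=\sum_{j\le i}x_j,\qquad Y_i=\sum_{j\le i}y_j,\qquad Z_i=X_i+Y_i .
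\]
Once these times are fixed, we have a preemptive two-machine open shop with deadlines, a problem solved by Lawler, Lenstra and Rinnooy Kan~\cite{LLRK}. We prove the form of their criterion that we need.

\begin{lemma}
\label{lem:criterion}
Let $x_j,y_j\ge0$ for all $j$. There is a schedule in which each job $j$ spends time $x_j$ on machine $1$ and time $y_j$ on machine $2$, all before $d_j$, if and only if
\begin{align}
X_i\le d_i\quad\text{and}\quad Y_i&\le d_i &&(0\le i\le n),\label{eq:own}\\
Z_i+z_j&\le d_i+d_j &&(0\le i<j\le n).\label{eq:joint}
\end{align}
\end{lemma}

\begin{proof}
Clearly \eqref{eq:own} is necessary. Job $j$ gets at most $2d_i-Z_i$ time units before $d_i$ and at most $d_j-d_i$ after it, so \eqref{eq:joint} is necessary too.

For sufficiency, we place the jobs in order. We maintain that, after placing job $j$, the amount of time in $[0,d_j]$ during which some machine is idle equals $\min_{0\le i\le j}(d_i+d_j-Z_i)$. This holds for $j=0$.

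Just before placing $j$, let $E_0$, $E_1$ and $E_2$ be the amounts of time in $[0,d_j]$ during which both machines, only machine $1$, and only machine $2$ are idle. Then
\[
E_0+E_1=d_j-X_{j-1}\ge x_j,\qquad E_0+E_2=d_j-Y_{j-1}\ge y_j,
\]
and
\[
G:=E_0+E_1+E_2=\min_{i<j}(d_i+d_j-Z_i)\ge z_j .
\]
If $z_j\le E_0$, we run $j$ at times when both machines are idle. Otherwise, we use all those times for $j$, and put the rest of $j$ at times when one machine is idle. This is possible because $\max(0,x_j-E_1)+\max(0,y_j-E_2)\le E_0$. Afterwards, some machine is idle for time $\min(G,G+E_0-z_j)=\min(G,2d_j-Z_j)$, as required.
\end{proof}

A \emph{solution} is a set $S$ of jobs with times $x_j,y_j\ge0$ that satisfy \eqref{eq:own} and \eqref{eq:joint}, where $x_j/a_j+y_j/b_j=1$ for $j\in S$ and $x_j=y_j=0$ for $j\notin S$. By Lemma~\ref{lem:criterion}, a set is feasible if and only if it is the set of a solution. A job is \emph{split} if $x_j>0$ and $y_j>0$.

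\begin{observation}
\label{obs:implied}
Suppose that \eqref{eq:own} holds for all indices, and let $i<j$.
\begin{enumerate}
\item[(a)] If $j$ is not split, then \eqref{eq:joint} holds for $i$ and $j$. If it holds with equality, then $X_i=d_i$ or $Y_i=d_i$.
\item[(b)] If $\min(X_i,Y_i)\le d_j-z_j$, then \eqref{eq:joint} holds for $i$ and $j$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), say that $y_j=0$, and add $X_i+x_j\le d_j$ to $Y_i\le d_i$. For (b), add the assumption to $\max(X_i,Y_i)\le d_i$.
\end{proof}

An index $i$ is a \emph{cut} of a solution if $i=n$, or $X_i=d_i$, or $Y_i=d_i$, or \eqref{eq:joint} holds with equality for $i$ and some $j>i$. In particular, $0$ is a cut. If $i<i'$ are consecutive cuts, then the set of jobs $(i,i']$ is a \emph{block}.

Sort the jobs by non-decreasing $a_j/b_j$, breaking ties arbitrarily. Let $\rk(j)\in\{1,\dots,n\}$ be the position of $j$ in this order. The \emph{canonical solution} is a solution chosen by the following criteria, in this order of priority:
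\begin{enumerate}
\item the weight of $S$ is maximum;
\item $Z_n$ is minimum;
\item $\sum_{j\in S}j$ is minimum;
\item $\sum_j\rk(j)x_j$ is minimum.
\end{enumerate}
It exists, as the solutions with a given set $S$ form a bounded polytope.

\begin{lemma}
\label{lem:threshold}
Each block of the canonical solution has a threshold $\theta\in\{1,\dots,n+1\}$ and at most two \emph{exceptional} jobs, such that every other job $j\in S$ of the block has $y_j=0$ if $\rk(j)<\theta$, and $x_j=0$ if $\rk(j)\ge\theta$.
\end{lemma}

\begin{proof}
Let the block be $(i,i']$. Call a job $j\in S$ of the block \emph{pinned} if $Z_g+z_j=d_g+d_j$ for some $g\le i$.

We first show that at most one job is pinned. Suppose that $j<j'$ are pinned, with indices $g$ and $g'$. Add the two equalities, and use $Z_{\min(g,g')}\le d_g+d_{g'}$. This gives $Z_{\max(g,g')}+z_j+z_{j'}\ge d_j+d_{j'}$, and thus $Z_j+z_{j'}\ge d_j+d_{j'}$. So $j$ is a cut, although $i<j<i'$, a contradiction.

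Next, let $j,j'\in S$ be jobs of the block that are not pinned, with $\rk(j)<\rk(j')$. Suppose that $y_j>0$ and $x_{j'}>0$. For a small $\varepsilon>0$, increase $x_j$ by $\varepsilon$ and decrease $y_j$ by $\varepsilon b_j/a_j$. Also decrease $x_{j'}$ by $\varepsilon$ and increase $y_{j'}$ by $\varepsilon b_{j'}/a_{j'}$. We check \eqref{eq:own} and \eqref{eq:joint} with $l$ in the role of $i$.
\begin{itemize}
\item For $l\le i$, only the inequalities \eqref{eq:joint} for $j$ and $j'$ change, and these were strict.
\item For $i<l<i'$, all inequalities were strict.
\item For $l\ge i'$, the value $X_l$ is unchanged and $Y_l$ does not increase.
\end{itemize}
So we obtain a solution. The value $Z_n$ does not increase, and the sum in the fourth criterion decreases. This is a contradiction.

Among the jobs of the block that are not pinned and have $y_j>0$, take the one of least rank, and let $\theta$ be its rank. If there is no such job, let $\theta=n+1$. The exceptional jobs are this job and the pinned job, as far as they exist.
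\end{proof}

The exceptional jobs divide a block into at most three intervals of jobs, which we call \emph{gaps}. No job in a gap is split.

\subsection{The dynamic program}
\label{sec:dp}

\begin{lemma}
\label{lem:dp}
Let a family $\mathcal F$ of sets of jobs be given. Suppose that some solution of maximum weight, with set $S$, has cuts $0=i_0<i_1<\dots<i_k=n$ such that $S\cap(i_{r-1},i_r]\in\mathcal F$ for all $r$. Then a feasible set of maximum weight can be found in time polynomial in the input size, $|\mathcal F|$ and $\sum_jw_j$.
\end{lemma}

\begin{proof}
A \emph{type} at index $i$ is one of the two machines, or a job $j>i$. Let $P\subseteq(0,i]$ be feasible, and consider all schedules that have the jobs of $P$ on time.
\begin{itemize}
\item If $\tau$ is a machine, let $\val_i(P,\tau)$ be the largest possible idle time of $\tau$ in $[0,d_i]$.
\item If $\tau$ is a job, let $\val_i(P,\tau)$ be the largest fraction of $\tau$ that can be done in $[0,d_i]$ in addition to $P$.
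\end{itemize}
By Lemma~\ref{lem:criterion}, both values can be computed by linear programming. In the second case, we add a job with due date $d_i$ for the fraction of $\tau$.

The algorithm keeps a table indexed by triples $(i,W,\tau)$. An entry is either undefined or a feasible subset of $(0,i]$ of weight $W$. The entries $(0,0,\tau)$ hold the empty set. For $i'=1,\dots,n$, consider each set $P$ in an entry with index $i<i'$, and each $Q\in\mathcal F$ with $Q\subseteq(i,i']$. If $P\cup Q$ is feasible and has weight $W$, offer it to the entries $(i',W,\tau)$ for all types $\tau$ at $i'$. Each entry keeps an offered set with the largest $\val_{i'}(\cdot,\tau)$. We output a heaviest set in the table. The time bound is clear, and the output is feasible.

To show optimality, fix a schedule $\sigma$ for the solution in the statement. We say that $\sigma$ \emph{crosses $i$ by $\tau$} if, before time $d_i$, the jobs $j>i$ use only the machine $\tau$, or no job $j>i$ other than the job $\tau$ is run. Each cut $i$ is crossed by some type:
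\begin{itemize}
\item If $X_i=d_i$, then $i$ is crossed by machine $2$. If $Y_i=d_i$ or $i=n$, then it is crossed by machine $1$.
\item If $Z_i+z_j=d_i+d_j$, then job $j$ runs for at least $2d_i-Z_i$ time units before $d_i$. This leaves no room for other later jobs, so $i$ is crossed by $j$.
\end{itemize}
For each cut $i$, choose such a type $\tau_i$, and choose a machine if possible. If $\tau_i$ is a machine, let $\alpha_i$ be the time that the jobs $j>i$ spend on it before $d_i$. If $\tau_i$ is a job, let $\alpha_i$ be the fraction of it done before $d_i$. Let $W_i$ be the weight of $S\cap(0,i]$.

We show by induction that, for each $i\in\{i_0,\dots,i_k\}$, the entry $(i,W_i,\tau_i)$ holds a set $P$ with $\val_i(P,\tau_i)\ge\alpha_i$. This is true for $i=0$, and the case $i=n$ proves the lemma.

Suppose that it holds for $i=i_{r-1}$, and let $i'=i_r$. We build a schedule $\sigma'$. In $[0,d_i]$, start with a schedule that attains $\val_i(P,\tau_i)$. If $\tau_i$ is a machine, put into its idle time all pieces of jobs $j>i$ that $\sigma$ runs before $d_i$, preempting them where needed. If $\tau_i$ is a job, keep exactly a fraction $\alpha_i$ of it. From time $d_i$ on, follow $\sigma$. Then $\sigma'$ has all jobs of $P\cup(S\cap(i,n])$ on time. So, with $Q=S\cap(i,i']$, the set $P\cup Q$ is offered to the entry $(i',W_{i'},\tau_{i'})$.

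It remains to see that $\sigma'$ shows $\val_{i'}(P\cup Q,\tau_{i'})\ge\alpha_{i'}$. If $\tau_i$ is a machine, or a job with index at most $i'$, then each job $j>i'$ spends the same time on each machine before $d_{i'}$ in $\sigma'$ as in $\sigma$, and we are done. Otherwise $\tau_i$ is a job $j>i'$. As we preferred machines, $\sigma$ runs $j$ on both machines before $d_i$. This forces $\tau_{i'}=j$, and the fraction of $j$ done before $d_{i'}$ is the same in $\sigma'$ as in $\sigma$.
\end{proof}

\subsection{Unit weights}
\label{sec:unit}

We now show that, with unit weights, the on-time jobs of a gap are given by a few runs of a greedy rule for one machine.

Fix $\theta\in\{1,\dots,n+1\}$. A job $j$ has \emph{class} $1$ and \emph{size} $p_j=a_j$ if $\rk(j)<\theta$. Otherwise, it has class $2$ and size $p_j=b_j$. Job $q$ is \emph{shorter} than job $q'$ if $p_q<p_{q'}$, or if $p_q=p_{q'}$ and $q<q'$. A set $Q$ of jobs \emph{fits at} a real number $o$ if
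\[
o+\sum_{q\in Q,\ q\le l}p_q\le d_l\qquad\text{for all }l\in Q .
\]
As the due dates are sorted, this inequality then holds for every index $l$ with $o\le d_l$.

Given a set $J$ of jobs, scan it from the shortest job to the longest, and keep a job if it fits at $o$ together with the jobs kept so far. If at least $k$ jobs are kept, let $G(J,o,k)$ be the set of the first $k$ of them. This shortest-first rule is known, and a variable start time $o$ was studied by Hoogeveen and T'kindt~\cite{HoogeveenTkindt}. We prove the two facts that we use.

\begin{lemma}
\label{lem:exchange}
Let $Q\subseteq J$ fit at $o$, and let $|Q|=k$. Then either $Q=G(J,o,k)$, or there are $q\in J\setminus Q$ and $q'\in Q$ such that $q$ is shorter than $q'$ and $Q-q'+q$ fits at $o$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be the kept jobs, in the order of the scan. Take $r$ maximal with $g_1,\dots,g_r\in Q$. If $r=k$, we are done. Otherwise, $R=Q\setminus\{g_1,\dots,g_r\}$ is not empty. Each job of $R$ fits together with $g_1,\dots,g_r$. So $g_{r+1}$ exists, and as it is not in $Q$, it is shorter than all jobs of $R$.

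Let $q=g_{r+1}$, and let $q'$ be the job of $R$ with the least index. The jobs of $Q-q'+q$ with index below $q'$ are among $g_1,\dots,g_{r+1}$, so they fit. For $l\ge q'$, the total size of the jobs with index at most $l$ is no larger than in $Q$.
\end{proof}

\begin{lemma}
\label{lem:few}
For fixed $\theta$, $J$ and $k\ge1$, there are at most $n^2$ different sets $G(J,o,k)$ as $o$ ranges over the reals. They can be listed in polynomial time.
\end{lemma}

\begin{proof}
Let the \emph{score} of a subset of $J$ be the sum of the positions of its jobs in the scan. By Lemma~\ref{lem:exchange}, $G(J,o,k)$ is the unique subset of least score among the $k$-element subsets that fit at $o$.

A non-empty set $Q$ fits at $o$ exactly when $o\le\lambda(Q)$, for an easily computed integer $\lambda(Q)$. So as $o$ grows, $Q=G(J,o,k)$ stays the same up to $o=\lambda(Q)$. After that it is replaced by $G(J,\lambda(Q)+1,k)$, if this is defined, and the score increases. We start at $o=-\sum_jp_j$, where all sets fit. Scores lie between $1$ and $n^2$.
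\end{proof}

A \emph{greedy set} is a set $G(J,o,k)$, for any $\theta$, $o$ and $k\ge0$, where $J$ consists of all jobs of an interval, or of all jobs of one class in an interval. The empty set and all singletons are greedy sets. By Lemma~\ref{lem:few}, there are $O(n^6)$ greedy sets, and we can list them in polynomial time.

The obstacle to a greedy choice is that \eqref{eq:joint} couples the two machines. The next lemma deals with this. Its last case is where unit weights are essential: there, we drop a long split job in favor of a late job.

\begin{lemma}
\label{lem:gap}
Suppose that all weights are $1$, and let $I$ be a gap of the canonical solution. Then $S\cap I$ is a union of four greedy sets.
\end{lemma}

\begin{proof}
Let $I=(g,h]$, and use the threshold $\theta$ of its block. Each job of $S\cap I$ is done entirely on the machine of its class. Let $c$ be the minimum of $d_j-z_j$ over all split jobs $j>h$, with $c=\infty$ if there are none. Let $t$ be the first index in $I$ with $\min(X_t,Y_t)>c$, and let $t=h+1$ if there is none.

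We treat the intervals $(g,t-1]$ and $(t,h]$ separately. In the exchanges below, the incoming job is put entirely on the machine of its class, and primed symbols refer to the new times. By Observation~\ref{obs:implied}(a), we need to check \eqref{eq:joint} only for split jobs.

\begin{claim}
\label{cl:left}
For each class, the jobs of $S\cap(g,t-1]$ in this class form a greedy set.
\end{claim}

\begin{proof}
We may assume that $(g,t-1]$ is not empty, so $\min(X_{t-1},Y_{t-1})\le c$. By symmetry, consider class $1$. Let $J$ be the set of jobs of class $1$ in $(g,t-1]$. The set $Q=S\cap J$ fits at $X_g$. If $Q\ne G(J,X_g,|Q|)$, take $q$ and $q'$ from Lemma~\ref{lem:exchange}, and replace $q'$ by $q$.

For $l\le g$ and for $l\ge t-1$, neither $X_l$ nor $Y_l$ increases. For $l\in(g,t-1]$, we have \eqref{eq:own} because the new set fits. For these $l$ we also have $\min(X'_l,Y'_l)\le\min(X_{t-1},Y_{t-1})\le c$. Each split job $j>l$ has $j>h$, and thus $d_j-z_j\ge c$. So \eqref{eq:joint} holds by Observation~\ref{obs:implied}(b).

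We obtain a solution with the same number of jobs. As $q$ is shorter than $q'$, it is better by the second or third criterion, a contradiction.
\end{proof}

\begin{claim}
\label{cl:right}
If $t<h$, then $S\cap(t,h]$ is a greedy set.
\end{claim}

\begin{proof}
Now $c$ is finite. Let $s>h$ be a split job with $d_s-z_s=c$. By \eqref{eq:joint},
\begin{equation}
\label{eq:long}
Z_l\le d_l+c\qquad\text{for all }l<s .
\end{equation}
So $Q=S\cap J$ fits at $o=Z_t-c$, where $J=(t,h]$. Suppose that $Q\ne G(J,o,|Q|)$, and take $q$ and $q'$ from Lemma~\ref{lem:exchange}. By symmetry, assume that $q$ has class $1$.

\emph{Case 1: $q'$ has class $1$.} Replace $q'$ by $q$. For $l\le t$ and for $l\ge h$, neither $X_l$ nor $Y_l$ increases. For $l\in J$, we have $Z'_l\le d_l+c$, because the new set fits. This gives \eqref{eq:joint} for all split jobs. It also gives \eqref{eq:own}, since $X'_l\ge X_t>c$ and $Y'_l\ge Y_t>c$. As before, we have found a better solution, a contradiction.

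\emph{Case 2: $q'$ has class $2$.} We keep $q'$, and replace $s$ by $q$. Note that
\begin{equation}
\label{eq:room}
Y_l\ge Y_t+p_{q'}>c+p_q\qquad\text{for all }l\ge q' .
\end{equation}
We check the inequalities for each index $l$. For $l<q$, the values $X_l$ and $Y_l$ do not change.

Let $q\le l<s$. Then $X'_l=X_l+p_q$ and $Y'_l=Y_l$. If $l<q'$, then $Z_l+p_q\le d_l+c$, because $Q-q'+q$ fits at $o$. Together with $Y_l>c$, this gives $X'_l\le d_l$. If $l\ge q'$, then $X'_l\le d_l$ follows from \eqref{eq:long} and \eqref{eq:room}. Now let $j>l$ be a split job other than $s$. Inequality \eqref{eq:joint} for the pair of jobs $j$ and $s$, in the old solution, gives $Z_l+z_j+z_s\le d_j+d_s$. Hence
\[
d_j-z_j\ge Z_l-c>Y_l=Y'_l ,
\]
and \eqref{eq:joint} holds for $l$ and $j$ by Observation~\ref{obs:implied}(b).

Finally, let $l\ge s$. From $Y_{s-1}+y_s\le d_s$ and \eqref{eq:room}, we get
\[
x_s=z_s-y_s\ge z_s-d_s+Y_{s-1}=Y_{s-1}-c>p_q .
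\]
So $X'_l<X_l$ and $Y'_l\le Y_l$. We have found a solution with the same number of jobs and a smaller value of $Z_n$, a contradiction.
\end{proof}

Claim~\ref{cl:left} gives two greedy sets, and Claim~\ref{cl:right} gives a third. The fourth is $S\cap I\cap\{t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
A block of the canonical solution consists of at most two exceptional jobs and at most three gaps. By Lemma~\ref{lem:gap}, its intersection with $S$ is a union of $14$ greedy sets. Let $\mathcal F$ be the family of all such unions. It has polynomial size and can be listed in polynomial time. Now apply Lemma~\ref{lem:dp}.
\end{proof}

\subsection{Arbitrary weights}
\label{sec:weights}

With weights, we replace the greedy sets by one representative for each way in which a gap can affect the inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
An \emph{assignment} for an interval $(g,h]$ puts each of its jobs entirely on machine $1$, puts it entirely on machine $2$, or leaves it out. Let $\bar X_l$ and $\bar Y_l$ be the total times that the assigned jobs with index at most $l$ take on the two machines. The \emph{signature} of the assignment consists of the weight of the assigned jobs and the five integers
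\[
\bar X_h,\qquad \bar Y_h,\qquad \max_l(\bar X_l-d_l),\qquad \max_l(\bar Y_l-d_l),\qquad \max_l(\bar X_l+\bar Y_l-d_l),
\]
where $l$ ranges over $(g,h]$. There are pseudo-polynomially many signatures. The signature for $(g,h]$ is determined by the signature for $(g,h-1]$ and the decision on job $h$. So in pseudo-polynomial time, we can compute one representative assignment for each interval and each signature that occurs. Let $\mathcal F$ consist of all unions of at most two single jobs and the job sets of at most three representatives.

In each gap of the canonical solution, replace the assignment by the representative with the same signature. The weight does not change. Neither do the split jobs, nor the values $X_l$ and $Y_l$ at cuts, at exceptional jobs, and at the last jobs of gaps. As the three maxima are preserved, \eqref{eq:own} still holds, and so does \eqref{eq:joint} for split jobs. By Observation~\ref{obs:implied}(a), we again have a solution.

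By the second part of Observation~\ref{obs:implied}(a), each old cut below $n$ has an equality in \eqref{eq:own}, or in \eqref{eq:joint} for a split job. So it is still a cut. Between consecutive old cuts, the on-time jobs now form a member of $\mathcal F$, and Lemma~\ref{lem:dp} applies.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have classified preemptive scheduling on unrelated machines, with the number or the weight of late jobs as objective, for every fixed number of machines. For both objectives, the border lies between two and three machines.

Two questions remain. First, our bound on the number of candidate sets for two machines is $O(n^{84})$, and we did not try to lower it. Is there an algorithm whose running time is close to that for two uniform machines? Second, the weighted algorithm is pseudo-polynomial in the processing times as well as in the weights. Can the weighted problem on two unrelated machines be solved in time polynomial in the input size and $\sum_jw_j$, as it can on uniform machines~\cite{LawlerMartel}?

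\end{document}
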